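\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\cK{{\mathcal K}}
\def\cB{{\mathcal B}}
\def\bb{{\mathbf b}}
\def\s{{\sigma}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\slk}{sl}

\begin{document}
\title{On closed 3--braids and transversal knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the transversal representatives, marked by a braid axis, of every knot type of braid index three. If the knot is the closure of a $3$--braid $\beta$, they are the closure of $\beta$, its stabilizations, and one further knot for each cyclic sequence $(b_1,\dots,b_\ell)$, with $\ell$ odd and all $|b_i|\ge 2$, such that $\beta$ is conjugate to $\s_1^{b_1}\s_2^{b_2}\cdots\s_1^{b_\ell}\Delta^{-1}$. These further knots do not destabilize, and each becomes standard after one stabilization. As a corollary we determine exactly which knots of braid index three are exchange reducible.
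\end{abstract}

\maketitle

\section{Introduction}

Let $\s_1,\s_2$ be the standard generators of the $3$--string braid group and let $\Delta=\s_1\s_2\s_1$. To a sequence of integers $\bb=(b_1,\dots,b_\ell)$ of odd length $\ell$ we associate the braid
$$w(\bb)=\s_1^{b_1}\s_2^{b_2}\s_1^{b_3}\cdots\s_1^{b_\ell}\,\Delta^{-1}.$$
Its conjugacy class is unchanged by cyclic permutations of $\bb$. We call $\bb$ \emph{reduced} if $|b_i|\geq2$ for all $i$. For a $3$--braid $\beta$, let $\cB(\beta)$ be the set of reduced sequences, up to cyclic permutation, for which $w(\bb)$ is conjugate to $\beta$.

Throughout, $\beta$ is a $3$--braid of exponent sum $e$ whose closure is a knot, of oriented type $\cK$ and braid index three. The set $\cB(\beta)$ is then finite and can be listed (Lemma~\ref{garside}).

Let $\xi$ be the standard contact structure on $S^3$. A \emph{transversal knot} is an oriented knot $T$ which is positively transverse to $\xi$. It has a self-linking number $\slk(T)$, and a stabilization $S(T)$ whose self-linking number is smaller by two. Closed braids are transversal knots, and every transversal knot is transversally isotopic to one \cite{Be}. The closure $\widehat\beta$ has self-linking number $e-3$, and this is the maximum for $\cK$ \cite{DP,LM}.

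A \emph{marking} of a transversal knot $T$ of type $\cK$ is a smooth isotopy class of oriented unknots $A\subset S^3-T$ such that $T\cup A$ is smoothly isotopic to the union of $\widehat\beta$ and its axis. Every $T$ has a marking. Our main theorem is the following.

\begin{thm}\label{main}
For each $\bb\in\cB(\beta)$ there is a marked transversal knot $T(\bb)$ of type $\cK$, and every marked transversal knot of type $\cK$ is transversally isotopic, with its marking, to exactly one of
$$S^j(\widehat\beta),\quad j\geq0,\qquad\qquad T(\bb),\quad \bb\in\cB(\beta).$$
If $\bb$ has length $\ell$, then $\slk(T(\bb))=e-\ell$, the knot $T(\bb)$ is not a stabilization of any transversal knot, and $S(T(\bb))=S^{(\ell-1)/2}(\widehat\beta)$.
\end{thm}

Two markings of one knot differ by a symmetry of $\cK$ which preserves the orientations of $S^3$ and of the knot. When all such symmetries preserve the axis up to isotopy, the markings can be dropped from the statement. In general, forgetting the marking may identify knots on the list which have equal self-linking number, and we do not determine these identifications. The corollaries below do not involve markings.

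As in \cite{Me}, we call $\cK$ \emph{exchange reducible} if every closed braid representing it can be brought to minimal braid index by braid isotopies, exchange moves and destabilizations. We call $\cK$ \emph{transversally simple} if its transversal representatives are determined by their self-linking numbers. Write $\overline\beta$ for the mirror image of $\beta$.

\begin{cor}\label{exchange}
$\cK$ is exchange reducible if and only if neither $\cB(\beta)$ nor $\cB(\overline\beta)$ contains a sequence of length at least five.
\end{cor}

\begin{cor}\label{simple}
Two transversal knots of type $\cK$ with equal self-linking number are isotopic after one stabilization. The type $\cK$ is transversally simple if and only if $\cB(\beta)$ contains no sequence of length at least five and the closed $3$--braids representing $\cK$ are transversally isotopic to each other. The last condition holds whenever $\cB(\beta)$ contains no sequence of length three.
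\end{cor}

\begin{cor}\label{positive}
If $\beta$ is a positive braid, then $\cK$ is transversally simple. If $\Delta^{-2}\beta$ is positive, then the mirror image of $\cK$ is transversally simple too, and $\cK$ is exchange reducible.
\end{cor}

For example, $w(3,2,2,2,2)$ is conjugate to $\s_1^3\s_2\s_1^{-1}\s_2\s_1^2\s_2^2$, which represents $10_{161}$ or its mirror image. This accounts for the non-destabilizable representative of that knot recorded in \cite{CN}. The braid $w(2,2,3,-2,-2)$ is conjugate to $\s_1^2\s_2^{-1}\s_1\s_2^{-1}\s_1\s_2^{-2}$. Hence the alternating knot $8_{17}$, whose maximal self-linking number is $-3$, has a non-destabilizable representative with self-linking number $-5$, and it is not exchange reducible. Both conjugacies can be checked with rule \eqref{rule} below.

Birman and Wrinkle \cite{BW} introduced exchange reducibility, in a form which also asks for uniqueness of the minimal braid, as a means of proving transversal simplicity. Menasco \cite{Me} asserted both properties for all iterated torus knots. Etnyre and Honda \cite{EH2} then found a cable of the trefoil which has neither, and many more such cables appear in \cite{ELT}. Among hyperbolic knots, all transversal representatives have been classified for the figure eight knot \cite{EH1} and for twist knots \cite{ENV}. Hsueh and Kegel \cite{HK} discuss the analogue of exchange reducibility for grid diagrams.

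For braid index three, Birman and Menasco showed that $\cK$ has at most two conjugacy classes of $3$--braid representatives, related by a flype \cite{BM1}, and that negative flypes can change the transversal type \cite{BM2,BM3}. Those results concern representatives with three strands. Theorem~\ref{main} covers representatives with any number of strands.

The proof leaves $T$ in place and simplifies the axis. We make the axis Legendrian and follow a convex disc, punctured three times by $T$, once around the complementary solid torus. This is the method which Etnyre and Honda \cite{EH1} applied to the fiber of the figure eight knot, and axes which cannot be simplified play the part of the non-thickenable tori of \cite{EH2,ELT}. The axis of $T(\bb)$ bounds a M\"obius band meeting the knot in $\ell$ points, and the condition $|b_i|\ge2$ is the minimal edge path condition of Floyd and Hatcher \cite{FH}. To distinguish the knots $T(\bb)$ we show that the result of simplifying the axis does not depend on any choices. For this we use B.~Tian's relations between bypass attachments \cite{Ti}. At two points, in Lemmas~\ref{four} and~\ref{square}, a configuration is excluded because it needs four punctures. The argument therefore gives no classification for higher braid index.

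The paper is arranged as follows. Section~\ref{machinery} sets up the machinery, and shows that there is always a Legendrian axis with $\tb=-1$ or $\tb=-2$. Section~\ref{proof} treats the first case, and deduces the theorem and its corollaries from two propositions. The first of these, on axes with $\tb=-2$, is proved in Section~\ref{two}. The second, on independence of choices, is proved in Section~\ref{many}.

\section{The convex surface machinery for the disc fibers}\label{machinery}

We use the basic theory of convex surfaces and bypasses as developed in \cite{Gi,H1}. Until Lemma~\ref{four}, the number of strands is immaterial.

Let $T$ be a marked transversal knot. A \emph{Legendrian axis} is a Legendrian knot $A\subset S^3-T$ which represents the marking. Put $k=k(A)=-\tb(A)\geq1$. We say that $A$ \emph{destabilizes} if it is a Legendrian stabilization, of either sign, in $S^3-T$.

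Let $N(A)$ be a standard neighborhood which misses $T$, and let $V$ be the complementary solid torus. We rule $\partial V$ by Legendrian meridians of $V$. The two dividing curves of $\partial V$ meet each ruling in $2k$ points altogether. As we travel once around $V$ in the direction of $T$, they turn clockwise through the angle $2\pi/k$.

\subsection{Fibers and movies}

A \emph{fiber} is a convex disc $D\subset V$ which is bounded by a ruling, is isotopic in $(V,T)$ to a disc of the braid fibration, and has a transverse contact vector field tangent to $T$. Thus $T$ is vertical in an invariant neighborhood of $D$, and the \emph{punctures} $T\cap D$ lie in the positive region. Giroux's flexibility theorem comes from a path of vertically invariant contact structures with a fixed dividing set. Since $T$ is transversal for all of them, we may apply that theorem, and Legendrian realization, while keeping $T$ vertical.

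By tightness the dividing set $\Gamma$ of a fiber consists of $k$ arcs, which we call \emph{chords}. A \emph{lobe} is a component of $D-\Gamma$ adjacent to only one chord. It is \emph{empty} if it contains no puncture; in particular, every negative lobe is empty. A fiber without empty lobes is \emph{full}. If $k\geq2$, an empty lobe gives a bypass for $\partial N(A)$ which misses $T$, and attaching it thickens $N(A)$ to a standard neighborhood of a destabilization of $A$.

A \emph{layer} is a region $D\times[0,1]$ between two fibers, obtained by attaching a bypass to the front of $D$ along an arc which misses the punctures. The contact structure of a layer is invariant outside $H\times[0,1]$, where $H$ is a disc neighborhood of the arc, and $T$ is vertical. A \emph{product} is a region which is invariant everywhere, with $T$ vertical. A \emph{movie} is a cyclic sequence of disjoint fibers which cuts $V$ into layers and products.

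In order to quote known results we use a Legendrian approximation $\Lambda$ of $T$. Let $N(\Lambda)\subset V$ be a standard neighborhood which contains $T$ as the positive push-off of $\Lambda$. By stabilizing $\Lambda$ negatively, we can make $N(\Lambda)$ as thin as we please. A \emph{$\Lambda$--fiber} is a fiber which meets $N(\Lambda)$ in standard meridian discs. A \emph{$\Lambda$--movie} is a movie of $\Lambda$--fibers in which $N(\Lambda)$ is vertical and misses all the discs $H$.

\begin{prop}\label{movies}
\begin{itemize}
\item[\rm(i)] $\Lambda$--fibers exist, and each belongs to a $\Lambda$--movie.
\item[\rm(ii)] Any two $\Lambda$--movies are related by isotopies, by insertions and deletions of trivial bypasses, and by \emph{commutations}, which reverse the order of two consecutive bypasses with disjoint attaching arcs.
\item[\rm(iii)] Any destabilization of $A$ comes from an empty lobe of a $\Lambda$--fiber, provided that $N(\Lambda)$ is thin enough.
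\end{itemize}
\end{prop}

\begin{proof}
Cutting $V-N(\Lambda)$ along a $\Lambda$--fiber gives $\Sigma\times[0,1]$, where $\Sigma$ is a planar surface with Legendrian boundary and the contact structure is invariant near $\partial\Sigma\times[0,1]$. Every such contact structure is a composition of bypass attachments \cite[Section 3.2.3]{H2}. This gives (i).

Tian's theorem says that two such compositions for the same contact structure are related by the moves in (ii). See \cite{Ti}, and \cite[Section 2.2]{HT} where surfaces with boundary are included; further proofs are in \cite{BHH,LSV}. So (ii) holds for movies with a common fiber. By isotopy discretization \cite{H2}, any two $\Lambda$--fibers are joined by a sequence in which consecutive fibers cobound a layer. Each of these layers extends to a $\Lambda$--movie, and (ii) follows.

For (iii), let $N(A')\supset N(A)$ be a standard neighborhood of the destabilization, and let $N(\Lambda)$ miss it. Extend a $\Lambda$--fiber for $A'$ across the basic slice $N(A')-N(A)$ by a convex annulus. That annulus contains the required lobe.
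\end{proof}

\subsection{Manipulating a movie}

The disc $H$ of a layer meets $\Gamma$ in three arcs, whose ends cut $\partial H$ into six \emph{sectors}. We can number them $1,\dots,6$ clockwise, with the odd ones positive, so that the bypass has the following effect inside $H$:
$$
\begin{array}{lll}
\text{before:}& 1\text{ is joined to }3\text{, and }4\text{ to }6;& 2\text{ and }5\text{ are cut off},\\
\text{after:}& 1\text{ is joined to }5\text{, and }4\text{ to }2;& 3\text{ and }6\text{ are cut off}.
\end{array}
$$
We call the band which joins sector $1$ to sector $3$ or $5$ the \emph{neck}.

The layer is \emph{essential} if the three arcs lie on three different chords. If it is inessential, then some arc of $\Gamma-H$ returns to $H$, and an innermost such arc caps off one sector. Neither fiber has a closed dividing curve, so this sector is $1$ or $4$. In both cases the bypass is trivial if the punctures are ignored.

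If sector $4$ is capped, or sector $1$ has a cap without punctures, then the bypass is trivial in the punctured disc and the layer is a product. Suppose instead that sector $4$ is not capped, and that sector $1$ has a cap containing exactly one puncture. We call the layer a \emph{transfer} if sectors $3$ and $5$ lie in different components of $D-\Gamma$, and a \emph{kink} otherwise. A transfer moves one puncture from one positive region to another.

\begin{lemma}\label{factor}
An inessential layer is a product, or can be subdivided into transfers or into kinks.
\end{lemma}

\begin{proof}
This is bypass rotation \cite{HKM}. Suppose that the cap of sector $1$ contains more than one puncture. Push the attaching arc $\delta$ towards the cap, to a disjoint arc $\delta'$ whose cap contains just one of them. After the bypass along $\delta$, sector $4$ of $\delta'$ is capped. So we may add a trivial bypass along $\delta'$ and then reverse the order of the two. Now the cap of $\delta$ has one puncture fewer, and we repeat.
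\end{proof}

\begin{lemma}\label{local}
Let $E\subset D$ be a disc containing one puncture. Suppose that some consecutive inessential layers have their discs $H$ and their caps in $E$, and that the first and last dividing sets are isotopic in the punctured disc $E$. Then $T$ is obtained by $j\geq0$ stabilizations, inside $V$, from the knot whose movie omits these layers. This applies in particular to a kink.
\end{lemma}

\begin{proof}
If we ignore $T$, the layers form an invariant ball over $E$. The knot meets this ball in an unknotted transversal arc with the same ends as a vertical arc. By Eliashberg's classification of transversal unknots \cite{El2}, in its equivalent form for long knots, the first arc is a stabilization of the second.

In a kink all three arcs of $\Gamma\cap H$ lie on one chord. As sector $4$ is not capped, an arc of $\Gamma-H$ encloses the sectors $6,1,2$. Take for $E$ a neighborhood of the union of $H$ and the enclosed disc. It meets $\Gamma$ in a single arc.
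\end{proof}

From now on there are three punctures.

\begin{lemma}\label{four}
A layer between two full fibers is inessential.
\end{lemma}

\begin{proof}
In an essential layer the six dividing arcs which leave $H$ run to $\partial D$. They cut $D-H$ into six parts, one for each sector. The parts for sectors $2$ and $5$ are each cut off by a chord of the first fiber, and those for sectors $3$ and $6$ by a chord of the second. There is a lobe on each side of any chord, so each of these four parts contains a puncture. This is impossible.
\end{proof}

Call a dividing set a \emph{star} if its negative region is connected. Then every positive region is a lobe.

\begin{prop}\label{types}
If $k\geq3$, then every movie contains a fiber which is not full. Consequently every Legendrian axis is an iterated stabilization of one with $k\leq2$.
\end{prop}

\begin{proof}
Suppose that all fibers are full. By Lemma~\ref{four} the layers do not change $\Gamma$ in the unpunctured disc, so $\Gamma$ is invariant under rotation through $2\pi/k$. A chord which does not bound a lobe crosses its own image under this rotation. So all chords bound lobes. These are positive, and $\Gamma$ is a star. Hence $k=3$ and each lobe has one puncture. There are no transfers, since a transfer would empty a lobe. The arcs which join the punctures to $\partial D$ inside their lobes are therefore carried all the way around $V$. So $\beta$ is conjugate to the rotation $(\s_1\s_2)^{-1}$ and $\cK$ is the unknot, a contradiction.
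\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}\label{proof}

We start with the case of one chord. It can also be deduced from the classification of Legendrian braids by Etnyre and V\'ertesi \cite{EV}.

\begin{prop}\label{one}
If $T$ has a Legendrian axis with $k=1$, then $T=S^j(\widehat\beta)$ for some $j\geq0$.
\end{prop}

\begin{proof}
With one chord there are no essential layers and no transfers. By Lemmas~\ref{factor} and~\ref{local}, $T$ is an iterated stabilization of a knot $T_0$ whose movie is a single product. The pair $(V,T_0)$ is then determined up to contactomorphism by the conjugacy class of $\beta$. A contactomorphism of such pairs extends over $N(A)$, and a coorientation-preserving contactomorphism of $S^3$ is contact isotopic to the identity \cite{El1}. So the marked knot $T_0$ does not depend on $T$. Now $\widehat\beta$ itself has an axis with $k=1$, and its self-linking number is maximal. Hence $T_0=\widehat\beta$.
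\end{proof}

Say that a Legendrian axis with $k\leq 2$ has \emph{standard type} if $k=1$ or it destabilizes. In Proposition~\ref{two chords} we assign to each other axis with $k=2$ a \emph{type} $\bb\in\cB(\beta)$, and show that each $\bb$ occurs for exactly one marked knot $T(\bb)$. In Proposition~\ref{confluence} we extend the type to all Legendrian axes, in such a way that stabilizing the axis does not change it.

\begin{proof}[Proof of Theorem \ref{main}]
Two Legendrian axes of a marked knot $T$ are smoothly isotopic in $S^3-T$, so they have a common stabilization there \cite{FT,DG}. Thus the type is an invariant of the marked knot. By Propositions~\ref{types}, \ref{one} and~\ref{two chords}, a knot of standard type is $S^j(\widehat\beta)$, where $j$ is determined by the self-linking number, and a knot of type $\bb$ is $T(\bb)$. This is the classification.

Lemma~\ref{formula} gives $\slk(T(\bb))=e-\ell$. By Proposition~\ref{types} and Lemma~\ref{stabilize}, a stabilized knot has standard type for every marking. So $T(\bb)$ is not a stabilization, and $S(T(\bb))=S^j(\widehat\beta)$ with $e-\ell-2=e-3-2j$.
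\end{proof}

Corollaries~\ref{exchange} and~\ref{simple} use two results of Dynnikov and Prasolov.

\begin{thm}[See \cite{DP}]\label{DP}
Let $X$ and $Y$ be closed braids of the same knot type.
\begin{itemize}
\item[\rm(i)] There is a closed braid which is transversally isotopic to $X$ and whose mirror image is transversally isotopic to the mirror image of $Y$.
\item[\rm(ii)] If $X$ is a stabilization as a transversal knot, then it admits a negative destabilization after braid isotopies and exchange moves.
\end{itemize}
\end{thm}

Part (i) is in \cite[Section 4]{DP}. Part (ii) is \cite[Corollary 1]{DP}, translated by the dictionary between rectangular diagrams and braids \cite{DP,NT}. Namely, negative stabilizations of the Legendrian knot of a diagram change its braid only by conjugation and exchange moves, and after enough of them that Legendrian knot is a positive stabilization. The cited corollary realizes its destabilization by exchange moves and one destabilization of the diagram, and this is a negative destabilization of the braid.

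\begin{proof}[Proof of Corollary \ref{exchange}]
By Theorem~\ref{main}, the condition says that every transversal representative of $\cK$ or of its mirror image either has maximal self-linking number or is a stabilization. This is necessary, because exchange moves and positive destabilizations are transversal isotopies \cite{BW}.

Conversely, let $X$ be a closed $n$--braid of type $\cK$ with $n>3$. The self-linking numbers of $X$ and its mirror image add up to $-2n<-6$, so one of them is not maximal. By Theorem~\ref{DP}(ii), $X$ destabilizes after exchange moves. Now use induction on $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
By Theorem~\ref{DP}(i) with $Y=\widehat\beta$, every representative of maximal self-linking number is a closed $3$--braid. The rest is immediate from Theorem~\ref{main}.
\end{proof}

Let $\inf(\beta)$ be the largest $p$ such that $\beta$ is conjugate to the product of $\Delta^p$ and a positive braid.

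\begin{lemma}\label{garside}
If $\bb$ is reduced and the closure of $w(\bb)$ is a knot, then
$$\inf(w(\bb))\ \leq\ -1-\sum_{b_i<0}(|b_i|-1).$$
In particular, $\cB(\beta)$ is finite and can be listed.
\end{lemma}

\begin{proof}
We have $\s_1^{-1}=\s_2\Delta^{-1}\s_2$, and conjugation by $\Delta$ interchanges the generators. So for $m\geq1$ we may make the substitution
\begin{equation}\label{rule}
(\dots,p,-m,q,\dots)\ \longrightarrow\ (\dots,p+1,\underbrace{2,\dots,2}_{m-1},q+1,\dots)
\end{equation}
in the cyclic sequence of exponents, if we also multiply by $\Delta^{-m}$. Remove the negative entries in cyclic order, beginning after a positive entry. If there is no positive entry, begin after an odd one; there is one, because $\sum b_i$ is odd for a knot. Each entry is still negative when its turn comes.

The result is an alternating word with all exponents at least $2$, times $\Delta^{-j}$. The number of syllables has the parity of $j$, and $j\geq1+\sum_{b_i<0}(|b_i|-1)$. No amount of cycling produces a factor $\Delta$ in such a word, so $\inf(w(\bb))=-j$ by \cite{EM}. For $\bb\in\cB(\beta)$ this bounds the negative entries and their number, and $\sum b_i=e+3$ then bounds the positive ones.
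\end{proof}

\begin{proof}[Proof of Corollary \ref{positive}]
If $\beta$ is positive, then $\cB(\beta)$ is empty by Lemma~\ref{garside}. If $\bb\in\cB(\overline\beta)$, then $\Delta^{-2}\beta$ is conjugate to $w(-\bb)$, and so is not positive. Now apply Theorem~\ref{main} and Corollary~\ref{exchange}.
\end{proof}

\section{Axes with two chords}\label{two}

In this section $k=2$. The rotation number of $A$ is $\pm1$. If it is $-1$, then every fiber has two negative lobes and $A$ destabilizes. So we assume that it is $+1$. Every fiber then has two positive lobes, separated by a negative rectangle. Let $\alpha$ be the core arc of this rectangle, with its ends on $\partial D$. It determines $\Gamma$ up to isotopy in the punctured disc.

All layers are inessential, and we subdivide them by Lemma~\ref{factor}. A transfer pushes $\alpha$ across one puncture, while products and kinks leave it unchanged. Give a transfer \emph{weight} $1$, and give a kink weight $2j$, where $j$ is the number in Lemma~\ref{local}.

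\begin{lemma}\label{formula}
The total weight of a movie is $e-\slk(T)$. This holds for any number of strands.
\end{lemma}

\begin{proof}
By Lemma~\ref{local} we may assume that there are no kinks. Let $v$ be a nowhere zero section of $\xi$ over $S^3$, whose angle with the rulings is a linear function on $\partial V$. Over the positive regions, $v$ projects to a nonzero vector tangent to the fibers. The difference $\slk(T)-e$ is the number of turns which this vector makes along $T$, relative to a constant direction in $V=D^2\times S^1$.

Let $W$ be the dividing curve of $\partial V$ which runs along the positive lobes. It is the closure of the $2$--braid $\s_1^{-1}$. It is also the positive push-off of $-A$, so $\slk(W)=-1$. Hence $v$ does not turn along $W$.

Join each puncture to $W$ by an arc in its lobe. In a product, these arcs sweep out rectangles in the positive region. In a transfer the same is true for the punctures which are not transferred. Counting turns around these rectangles, we see that $\slk(T)-e$ is a sum of one term for each transfer. This term is the turning of $v$ along the path which runs from $W$ to the transferred puncture, follows its strand through the layer, and returns to $W$ in the other lobe. Once the other strands are erased, all transfers are isomorphic, and the isomorphism preserves $v$ along $\partial V$ up to a constant rotation. So the term is a universal constant $\lambda$.

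A single strand with a single transfer is an unknot with self-linking number $\lambda$. By Bennequin's inequality, $\lambda\leq-1$. On the other hand $A$ is a stabilized unknot, so $V$ has a transversal core with self-linking number $-1$. A movie for this core has an odd number $\ell$ of transfers, and $-1=\lambda\ell-2j$ for some $j\ge0$. Hence $\lambda=-1$.
\end{proof}

In particular, by Lemma~\ref{local}, pushing $\alpha$ across a puncture and straight back stabilizes the knot exactly once.

\begin{lemma}\label{stabilize}
If $A$ is a Legendrian axis for $T_0$ with $k=2$, then $A$ destabilizes in the complement of $S(T_0)$.
\end{lemma}

\begin{proof}
The stabilization can be made anywhere along $T_0$. So the claim is clear if a fiber for $T_0$ has an empty lobe. Otherwise one lobe of that fiber contains a single puncture. Transfer it to the other lobe and straight back. This gives a movie for $S(T_0)$ with an empty lobe.
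\end{proof}

Suppose now that all fibers of a subdivided movie are full. Then $\alpha$ always has two punctures on one side and one on the other, and each transfer changes the side which has two. A trip around $V$ interchanges the sides, so the number $\ell$ of transfers is odd.

Just before a transfer, we can draw the punctures in a row, with $\alpha$ straight, so that the transfer pushes $\alpha$ straight across the middle puncture. To pass from the picture just after one transfer to the picture just before the next, we must apply some number $b_i$ of half twists to the two punctures which share a lobe. These are alternately the left pair and the right pair. The picture makes a clockwise half turn as it goes around $V$. Therefore $\beta$ is conjugate to $w(b_1,\dots,b_\ell)$. The cyclic sequence $(b_1,\dots,b_\ell)$ depends only on the successive isotopy classes of $\alpha$.

Call a movie \emph{reduced} if, after subdivision, all fibers are full, all kinks have weight zero, and $|b_i|\geq2$ for all $i$.

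\begin{lemma}\label{disjoint}
Consider two consecutive transfers between full fibers, with exponent $b$ between them. If their attaching arcs are disjoint, then $|b|\leq1$. If $|b|=1$, then the arcs can be made disjoint, and the commutation creates an empty lobe.
\end{lemma}

\begin{proof}
Let $L$ be the lobe of the middle fiber which has two punctures. Each transfer has a neck in $L$, which cuts off a cap with one puncture. The exponent $b$ is the number of half twists which carries one cap to the other. If the necks are disjoint, then the caps are nested and $b=0$, or they are disjoint and $|b|=1$.

Conversely, if $|b|=1$, we can make the second cap and neck disjoint from the first. The negative half of the second attaching arc crosses the negative rectangle next to its neck, and so it too can avoid the disc $H$ of the first transfer. If it is performed first, the second transfer removes the only puncture of a lobe.
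\end{proof}

\begin{lemma}\label{unreduced}
If some movie is not reduced, then $A$ destabilizes.
\end{lemma}

\begin{proof}
We may assume that all fibers are full. If a kink has positive weight, then Lemmas~\ref{local} and~\ref{stabilize} apply. Otherwise we omit the kinks. Then $\slk(T)=e-\ell\leq e-3$, so $\ell\geq3$. If some $b_i$ is $0$, then Lemmas~\ref{local} and~\ref{stabilize} apply again. If some $b_i$ is $\pm1$, we use Lemma~\ref{disjoint}.
\end{proof}

\begin{lemma}\label{rigid}
Suppose that some $\Lambda$--movie is reduced, with sequence $\bb$. Then $A$ does not destabilize, and for every Legendrian approximation $\Lambda'$, every $\Lambda'$--movie is reduced with sequence $\bb$.
\end{lemma}

\begin{proof}
We first check that the moves of Proposition~\ref{movies}(ii) preserve the property of being reduced with sequence $\bb$. This is clear except for a commutation. Each layer of a reduced $\Lambda$--movie has weight at most one, because a layer which transfers two punctures empties a lobe. By Lemma~\ref{disjoint}, the two layers which are commuted are not both transfers, so their total weight is $0$ or $1$. By Lemma~\ref{formula}, the two new layers have the same total weight. Hence they contain the same number of transfers, which is at most one, and no kink of positive weight. The fibers before and after the pair are unchanged. So the sequence of arcs $\alpha$ is unchanged, as claimed.

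Next let $N(\Lambda'')\subset N(\Lambda)$ be a thinner neighborhood. Then $\Lambda''$ is an iterated negative stabilization of $\Lambda$ in $N(\Lambda)$, and we may suppose it vertical outside one short segment $E\times[0,1]$ of $N(\Lambda)$. Cut $(E\times[0,1])-N(\Lambda'')$ into layers. This refines a $\Lambda$--movie to a $\Lambda''$--movie. The disc $E$ meets only one chord, so the new layers contain no transfers, and by Lemma~\ref{formula} they have weight zero. Thus one $\Lambda''$--movie, and hence every one, is reduced with sequence $\bb$. By Proposition~\ref{movies}(i) and (iii), $A$ does not destabilize.

Finally, any $\Lambda'$--movie is reduced by Lemma~\ref{unreduced}. Taking $N(\Lambda'')$ inside both $N(\Lambda)$ and $N(\Lambda')$, we see that its sequence is $\bb$.
\end{proof}

\begin{prop}\label{two chords}
An axis with $k=2$ which does not destabilize has a well defined type $\bb\in\cB(\beta)$, namely the sequence of any of its $\Lambda$--movies. For each $\bb\in\cB(\beta)$ there is exactly one marked transversal knot $T(\bb)$ which has such an axis of type $\bb$.
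\end{prop}

\begin{proof}
The first statement follows from Lemmas~\ref{unreduced} and~\ref{rigid}.

In a reduced movie the kinks can be omitted. The attaching arc of a transfer is determined, up to isotopy in the punctured disc, by the arcs $\alpha$ before and after it. So $\bb$ determines $(V,T)$ up to contactomorphism. As in Proposition~\ref{one}, this determines the marked knot.

For existence, stack $\ell$ transfers as prescribed by $\bb$ and close up with a half turn. If we ignore the punctures, all the bypasses are trivial. So the result is the tight solid torus complementary to the Legendrian unknot with $\tb=-2$ and rotation number $1$. The vertical strands form a marked transversal knot $T(\bb)$ in $(S^3,\xi)$.

It remains to refine this movie to a $\Lambda$--movie. In each transfer, move the chords close to the punctures, so that each strand is the push-off of a vertical Legendrian arc which misses $H$. Extend these arcs through the products between the transfers to a Legendrian approximation $\Lambda$. In these products, cut the complement of $N(\Lambda)$ into layers, working separately over a neighborhood of each positive lobe. No new transfers appear, so the new layers have weight zero. By Lemma~\ref{rigid}, the axis does not destabilize and has type $\bb$.
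\end{proof}

\section{Replacing an axis with one having fewer chords}\label{many}

By Proposition~\ref{types}, an axis with $k\geq3$ destabilizes, possibly in many ways. In this section we show that the choice does not matter.

\begin{prop}\label{confluence}
The type extends to all Legendrian axes of $T$ in such a way that an axis has the same type as each of its destabilizations.
\end{prop}

We begin with two destabilizations which do not interfere with each other.

\begin{lemma}\label{pair}
Let $k\geq3$, and let $A_1$ and $A_2$ be destabilizations of $A$ given by disjoint bypasses along different rulings. Then in $S^3-T$ they are Legendrian isotopic or have a common destabilization.
\end{lemma}

\begin{proof}
Attach the first bypass to obtain $N(A_1)$. The second ruling lies on $\partial N(A_1)$ and meets its dividing set in $2k$ points, two more than the minimum. Attach the second bypass, and call the result $N$. It contains $N(A_1)$ and $N(A_2)$.

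If one half of the second attaching arc cobounds a bigon with the dividing set, then the bypass is trivial, since $\xi$ is tight. So $N$ is a standard neighborhood of $A_1$, and $A_2$ is a core of it with the same Thurston--Bennequin number. Hence $A_2$ is isotopic to $A_1$.

Otherwise the arc lies on a longitude which meets the dividing set minimally. Then $N$ is a standard neighborhood of a Legendrian knot with $\tb=-(k-2)$ \cite{H1}. The cores $A_1$ and $A_2$ of $N$ are stabilizations of that knot.
\end{proof}

A commutation changes only one fiber of a movie. The next lemma treats the case where this is the only fiber which has an empty lobe.

\begin{lemma}\label{square}
Let $k\geq3$. Suppose that two movies differ by a commutation, which replaces consecutive fibers $D,D_1,D'$ by $D,D_2,D'$, and that all the fibers they have in common are full. Then there are empty lobes $L_1\subset D_1$ and $L_2\subset D_2$ which give disjoint bypasses along different rulings.
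\end{lemma}

\begin{proof}
Empty lobes $L_1$ and $L_2$ exist by Proposition~\ref{types}. Let $H_1,H_2\subset D$ be the disjoint discs of the two bypasses, where $D_i$ is obtained from $D$ by the bypass in $H_i$. Let $\Gamma$ and $\Gamma'$ be the dividing sets of $D$ and $D'$. All the other layers are inessential by Lemma~\ref{four}. So in the unpunctured disc, $\Gamma'$ differs from $\Gamma$ by a rotation through $2\pi/k$.

\smallskip
\emph{Step 1: $\Gamma$ is not a star.} Suppose that it is. Then $k=3$, each lobe has one puncture, and the other layers contain no transfers. A star admits no essential bypass. So the first bypass transfers a puncture $p$, and the second transfers a puncture into the lobe which $p$ has left. That puncture is again $p$, since otherwise $\beta$ would induce an odd permutation.

In $D_1$, both necks cut off caps containing only $p$. So the other two punctures can be joined to $\partial D$, inside their lobes, by arcs which miss $H_1\cup H_2$. These arcs serve in $D$ and $D'$ as well. An arc from $p$ to its own boundary interval is determined up to isotopy by being disjoint from them. Thus all three arcs are carried around $V$, and $\cK$ is the unknot as in Proposition~\ref{types}. This is a contradiction.

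\smallskip
\emph{Step 2: both bypasses are essential, in either order.} Since $\Gamma$ is not a star, some positive region is adjacent to two negative regions. As $D$ is full, neither of the two chords which separate them bounds a lobe. Each of these chords crosses its own rotated image, so neither belongs to $\Gamma'$.

Beyond each of the two chords there is a positive lobe, and these two lobes are adjacent to different negative regions. Lobes at consecutive positive intervals of $\partial D$ are adjacent to the same negative region. So the lobes of $\Gamma$ form at least two maximal runs of consecutive lobes, and at one end of each run there is a chord which does not belong to $\Gamma'$.

Thus at least four chords of $\Gamma$ are changed. An essential bypass changes three chords and an inessential one changes none. This proves Step 2.

\smallskip
\emph{Step 3: $L_1$ and $L_2$ have the same sign.} The lobe $L_1$ is not a lobe of $D$ or of $D'$, so its chord passes through both $H_1$ and $H_2$. By Step 2 it passes through each just once. So $L_1$ meets each of them in a single sector which is cut off: sector $3$ or $6$ of $H_1$, and sector $5$ or $2$ of $H_2$. The same holds for $L_2$ with the indices interchanged.

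Suppose that the signs differ. By symmetry we may assume that $L_1$ is positive. Then $L_1$ and $L_2$ use the adjacent sectors $3$ and $2$ of $H_1$, and the adjacent sectors $5$ and $6$ of $H_2$. Join $H_1$ to $H_2$ by an arc in $L_1$ and by an arc in $L_2$. Together with $H_1$ and $H_2$, these arcs enclose a disc. Of the six dividing arcs which leave $H_i$, either one or five enter this disc.

Suppose that five enter from one of the $H_i$. None of them returns directly to $H_i$, by Step 2, so all five end on the other disc. Then only two dividing arcs lead away from $H_1\cup H_2$ towards $\partial D$, and only one chord meets $H_i$. This contradicts Step 2.

So just one arc enters from each $H_i$. Both $L_1$ and $L_2$ reach $\partial D$. They therefore separate the remaining four sectors of $H_1$ from the remaining four sectors of $H_2$, and the other five arcs from each $H_i$ run directly to $\partial D$. As in Lemma~\ref{four}, there is a puncture beyond each of the sectors $5$ and $6$ of $H_1$, and beyond each of the sectors $2$ and $3$ of $H_2$, because each of these sectors is cut off in $D$ or in $D'$. This requires four punctures, a contradiction.

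\smallskip
Outside $H_1\cup H_2$, the lobes $L_1$ and $L_2$ are now different regions of the same sign, and they meet each $H_i$ in non-adjacent sectors. So their projections to $D$ have disjoint closures. After a small vertical shift near $\partial D$, their bypasses are disjoint and lie along different rulings.
\end{proof}

\begin{proof}[Proof of Proposition \ref{confluence}]
The type is already defined for $k\leq2$, and there it has the required property by definition. Let $k(A)\geq3$, and assume the proposition for smaller $k$. We must show that any two destabilizations $A_1$ and $A_2$ of $A$ have the same type, which we then assign to $A$.

By Proposition~\ref{movies}, for a thin enough $N(\Lambda)$ each $A_i$ comes from an empty lobe in a $\Lambda$--movie. Every $\Lambda$--movie has an empty lobe, by Proposition~\ref{types}. Two empty lobes in one movie lie on disjoint fibers, once we replace a fiber by a parallel copy if necessary. By Lemma~\ref{pair} and the inductive hypothesis, they give destabilizations of the same type. Call this the type of the movie.

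By Proposition~\ref{movies}(ii), it is enough to compare two movies which differ by one move. If they have a common fiber which is not full, then their types agree. This is always so for the insertion or deletion of a trivial bypass. In the remaining case the move is a commutation as in Lemma~\ref{square}, and the types agree by Lemma~\ref{pair} and the inductive hypothesis.
\end{proof}

This establishes Proposition~\ref{confluence} and completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{BHH}

\bibitem[Be]{Be} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983) 87--161.

\bibitem[BM1]{BM1} J. Birman, W. Menasco, \emph{Studying links via closed braids III: Classifying links which are closed 3--braids}, Pacific J. Math. 161 (1993) 25--113.

\bibitem[BM2]{BM2} J. Birman, W. Menasco, \emph{Stabilization in the braid groups II: Transversal simplicity of knots}, Geom. Topol. 10 (2006) 1425--1452.

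\bibitem[BM3]{BM3} J. Birman, W. Menasco, \emph{A note on closed 3--braids}, Commun. Contemp. Math. 10 (2008) 1033--1047.

\bibitem[BW]{BW} J. Birman, N. Wrinkle, \emph{On transversally simple knots}, J. Differential Geom. 55 (2000) 325--354.

\bibitem[BHH]{BHH} J. Breen, K. Honda, Y. Huang, \emph{The Giroux correspondence in arbitrary dimensions}, arXiv:2307.02317.

\bibitem[CN]{CN} W. Chongchitmate, L. Ng, \emph{An atlas of Legendrian knots}, Exp. Math. 22 (2013) 26--37.

\bibitem[DG]{DG} F. Ding, H. Geiges, \emph{Handle moves in contact surgery diagrams}, J. Topol. 2 (2009) 105--122.

\bibitem[DP]{DP} I. Dynnikov, M. Prasolov, \emph{Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions}, Trans. Moscow Math. Soc. (2013) 97--144.

\bibitem[El1]{El1} Y. Eliashberg, \emph{Contact 3--manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992) 165--192.

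\bibitem[El2]{El2} Y. Eliashberg, \emph{Legendrian and transversal knots in tight contact 3--manifolds}, in: Topological methods in modern mathematics, Publish or Perish (1993) 171--193.

\bibitem[EM]{EM} E. Elrifai, H. Morton, \emph{Algorithms for positive braids}, Quart. J. Math. 45 (1994) 479--497.

\bibitem[EH1]{EH1} J. Etnyre, K. Honda, \emph{Knots and contact geometry I: Torus knots and the figure eight knot}, J. Symplectic Geom. 1 (2001) 63--120.

\bibitem[EH2]{EH2} J. Etnyre, K. Honda, \emph{Cabling and transverse simplicity}, Ann. of Math. 162 (2005) 1305--1333.

\bibitem[ELT]{ELT} J. Etnyre, D. LaFountain, B. Tosun, \emph{Legendrian and transverse cables of positive torus knots}, Geom. Topol. 16 (2012) 1639--1689.

\bibitem[ENV]{ENV} J. Etnyre, L. Ng, V. V\'ertesi, \emph{Legendrian and transverse twist knots}, J. Eur. Math. Soc. 15 (2013) 969--995.

\bibitem[EV]{EV} J. Etnyre, V. V\'ertesi, \emph{Legendrian satellites}, Int. Math. Res. Not. (2018) 7241--7304.

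\bibitem[FH]{FH} W. Floyd, A. Hatcher, \emph{Incompressible surfaces in punctured-torus bundles}, Topology Appl. 13 (1982) 263--282.

\bibitem[FT]{FT} D. Fuchs, S. Tabachnikov, \emph{Invariants of Legendrian and transverse knots in the standard contact space}, Topology 36 (1997) 1025--1053.

\bibitem[Gi]{Gi} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991) 637--677.

\bibitem[H1]{H1} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000) 309--368.

\bibitem[H2]{H2} K. Honda, \emph{Gluing tight contact structures}, Duke Math. J. 115 (2002) 435--478.

\bibitem[HKM]{HKM} K. Honda, W. Kazez, G. Mati\'c, \emph{Pinwheels and bypasses}, Algebr. Geom. Topol. 5 (2005) 769--784.

\bibitem[HT]{HT} K. Honda, Y. Tian, \emph{Contact categories of disks}, arXiv:1608.08325.

\bibitem[HK]{HK} C.-S. Hsueh, M. Kegel, \emph{Monotone simplification of grid diagrams}, arXiv:2612.09626.

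\bibitem[LM]{LM} D. LaFountain, W. Menasco, \emph{Embedded annuli and Jones' conjecture}, Algebr. Geom. Topol. 14 (2014) 3589--3601.

\bibitem[LSV]{LSV} J. Licata, M. Scharitzer, V. V\'ertesi, \emph{The Giroux correspondence in dimension 3}, arXiv:2408.01079.

\bibitem[Me]{Me} W. Menasco, \emph{On iterated torus knots and transversal knots}, Geom. Topol. 5 (2001) 651--682.

\bibitem[NT]{NT} L. Ng, D. Thurston, \emph{Grid diagrams, braids, and contact geometry}, in: Proceedings of the G\"okova Geometry-Topology Conference 2008 (2009) 120--136.

\bibitem[Ti]{Ti} B. Tian, \emph{Generators and relations of contact categories}, PhD thesis.

\end{thebibliography}
\end{document}
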